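\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,latexsym,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\sc Proof}:}{\hfill $\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oQ}{\overline{Q}}

\begin{document}

\begin{center}
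{\bf A short proof of the classification of blocks\\ with defect group $p_+^{1+2}$ for $p\geq 5$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An and Eaton described, up to basic Morita equivalence, the blocks whose defect groups are extraspecial of order $p^3$ and exponent $p\geq 5$. We give a shorter proof of their theorem. Most of the original argument concerns groups of Lie type in non-defining characteristic. We exclude these groups by an argument about tori, which needs no description of their blocks or characters and does not separate classical from exceptional types.
\end{abstract}

\section{Introduction and main results}

Fix a prime $p$ and a complete discrete valuation ring $\cO$ whose residue field $k$ is algebraically closed of characteristic $p$. According to Donovan's conjecture, the blocks with a given defect group fall into finitely many Morita equivalence classes, and one would like to know what the classes are. An and Eaton~\cite{ae} answered this for the extraspecial group $p_+^{1+2}$ of order $p^3$ and exponent $p$, when $p\geq 5$. The purpose of this paper is to give a simpler proof of their result, which is stated below. Here a basic Morita equivalence is one given by a bimodule with endopermutation source.

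\begin{theorem}[An--Eaton]
\label{main}
Suppose that $p\geq 5$, that $G$ is a finite group, and that $B$ is a block of $\cO G$ with defect group $D\cong p_+^{1+2}$. There is a basic Morita equivalence, preserving the fusion system and the K\"ulshammer--Puig class, between $B$ and a block of maximal defect of a group in the following list:
\begin{enumerate}[(a)]
\item $D\rtimes\hat E$, with $\hat E$ a central $p'$-extension of a $p'$-group $E\leq\GL_2(p)$ that acts faithfully on $D$;
\item $(C_p\times C_p)\rtimes H$, with $\SL_2(p)\leq H\leq\GL_2(p)$;
\item a group $H$ with $Z(H)\leq H'$ and $\PSL_3(p)\leq H/Z(H)\leq\Aut(\PSL_3(p))$;
\item a group $H$ with $Z(H)\leq H'$ and $\PSU_3(p)\leq H/Z(H)\leq\Aut(\PSU_3(p))$;
\item for $p=5$: $2.HS$, $2.HS.2$, $3.McL$, $McL.2$, $2.Ru$, $Co_3$, $Co_2$, $Th$;
\item for $p=7$: $He$, $He.2$, $3.O'N$, $O'N.2$, $3.Fi_{24}'$, $Fi_{24}'.2$;
\item for $p=11$: $J_4$;
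\item for $p=13$: the Monster $M$.
\end{enumerate}
\end{theorem}

Donovan's conjecture and the Alperin--McKay conjecture for these defect groups are deduced from the theorem in~\cite{ae}. A proof of Donovan's conjecture in general has since been announced~\cite{oa}. That finiteness statement does not identify the classes, and we make no use of it.

Standard reductions lead to a group with a single component $L$, and the difficult case is that $S=L/Z(L)$ is of Lie type in characteristic other than $p$. When $D\leq L$, the proof in~\cite{ae} quotes the classification of blocks of quasisimple groups with extraspecial defect groups~\cite{ae11}. When $D\not\leq L$, it goes through the blocks of $L$ with defect group $C_p$ or $C_p\times C_p$ type by type. This uses the work of Fong and Srinivasan on classical groups, Deligne--Lusztig theory, tables of centralisers in exceptional groups, and results of An, Dietrich and Litterick on elementary abelian subgroups.

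None of these is needed here. In the difficult case we use only one consequence of $D$ being a defect group: for each $R\leq D$, the group $O_p(C_S(R))$ has exponent dividing $p$ and rank at most two. Two observations contradict this. First, a decomposition of the natural module of a linear or unitary group into $p$ suitable pieces produces a normal abelian $p$-subgroup of rank at least $p-2$ in a centraliser. Second, if $F_0$ is a Steinberg endomorphism of a torus, then the norm map from the fixed points of $F_0^p$ to those of $F_0$ is surjective, whereas it vanishes on an elementary abelian $p$-group of rank at most two. We still rely on the classification of finite simple groups and on standard data for the sporadic groups.

Several ideas are taken from earlier work. The reduction to one component in Section~\ref{reductions} follows~\cite[Section 6]{ae}, which builds on~\cite{eel}. The principle that a field automorphism of order $p$ forces tori to be too large also comes from~\cite{ae}, where it takes an arithmetic form. Lemma~\ref{norm} is a version for arbitrary tori, proved by the usual application of Lang's theorem to the norm map. Passing to a factor of type $A$ in the centraliser of $Z(D)$ goes back to Kessar and Stancu~\cite{ks}, who used it for quasisimple groups and $p\geq 7$.

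Section~\ref{background} collects the facts about blocks that we quote, and proves three short lemmas. Section~\ref{linear} contains the matrix calculations, which are applied to all groups of Lie type in non-defining characteristic in Section~\ref{lie}. Alternating and sporadic groups are dealt with in Section~\ref{sporadic}, and Theorem~\ref{main} is proved in Section~\ref{reductions}.

\section{Notation and background results}
\label{background}

From now on $p\geq 5$. Call a finite $p$-group \emph{small} if its exponent divides $p$ and it has no subgroup $(C_p)^3$. If $D\cong p_+^{1+2}$, then every section of $D$ is small, every nontrivial normal subgroup of $D$ contains $Z(D)=D'$, and $C_D(Q)\leq Q$ whenever $Q\leq D$ has order at least $p^2$.

Basic Morita equivalence is an equivalence relation. It preserves defect groups, fusion systems and K\"ulshammer--Puig classes, by~\cite[7.6]{puig} (see also~\cite{huang}). So in proving Theorem~\ref{main} we need only construct a basic Morita equivalence.

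Let $B$ be a block of $\cO G$ with defect group $D$, and let $b$ be a block of $N\lhd G$ covered by $B$. We use the following standard results. For the first two see~\cite[Chapters 4 and 9]{nav} and~\cite{lin}.

\begin{enumerate}
\item[(B1)] $O_p(G)\leq D$. If $R\leq D$ and $RC_G(R)\leq H\leq N_G(R)$, then $H$ has a block inducing to $B$, and the defect groups of such a block are $G$-conjugate to subgroups of $D$. If $C_G(O_p(G))\leq O_p(G)Z(G)$, then $B$ has maximal defect.
\item[(B2)] If $b$ is $G$-stable, then $D\cap N$ is a defect group of $b$. A block of a central product has as a defect group the product of defect groups of the blocks of the factors that it covers. A block with central defect group is nilpotent.
\item[(B3)] (Fong--Reynolds; \cite[Theorem 6.8.3]{lin}.) $B$ is basic Morita equivalent to a block of the stabiliser of $b$ in $G$.
\item[(B4)] (K\"ulshammer--Puig~\cite{kp}; \cite[Theorem 8.12.5, Remark 8.12.8]{lin}.) If $b$ is $G$-stable and nilpotent, then $B$ is basic Morita equivalent to a block of a central $p'$-extension of a group of order $[G:N]\,|D\cap N|$.
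\item[(B5)] (K\"ulshammer, Puig; \cite[Theorem 6.14.1]{lin}.) If $D\lhd G$, then $B$ is basic Morita equivalent to a block of $D\rtimes\hat E$, where $\hat E$ is a central $p'$-extension of the inertial quotient $E$. The latter is a $p'$-subgroup of $\Out(D)$, lifted to $\Aut(D)$.
\end{enumerate}

By a \emph{$p'$-cover} of a finite group $X$ we mean the quotient of a Schur covering group of $X$ by the Sylow $p$-subgroup of the multiplier. Thus $X$ is its own $p'$-cover if $H^2(X,k^\times)=1$. We recall two consequences of the Hochschild--Serre spectral sequence. Factoring out a normal $p$-subgroup does not change $H^2(X,k^\times)$. If $X_0\lhd X$ is perfect and $X/X_0$ is cyclic, then restriction embeds $H^2(X,k^\times)$ in the group of $X$-fixed points of $H^2(X_0,k^\times)$.

\begin{lemma}
\label{cover}
Let $Z$ be a central $p'$-subgroup of $G$ and let $H$ be any $p'$-cover of $G/Z$. Then each block of $\cO G$ is basic Morita equivalent to a block of $\cO H$.
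\end{lemma}

\begin{proof}
Regard $k^\times$ as a subgroup of $\cO^\times$ in the canonical way. A block of $\cO G$ is a factor of $\cO Ge_\lambda$, where $e_\lambda$ is the idempotent of a linear character $\lambda$ of $Z$. This is a twisted group algebra of $G/Z$, given by a class in $H^2(G/Z,k^\times)$. By Schur's theory the same class arises from a linear character $\mu$ of the kernel of $H\to G/Z$. Hence there is an isomorphism $\cO Ge_\lambda\to\cO He_\mu$ taking $k^\times Ge_\lambda$ to $k^\times He_\mu$, compatibly with the maps onto $G/Z$. As $k^\times$ has no element of order $p$, a Sylow $p$-subgroup $P$ of $G/Z$ lifts in only one way to each of these two groups. So the isomorphism is one of interior $P$-algebras, and the resulting Morita equivalences of blocks have trivial source.
\end{proof}

Let $S$ be a nonabelian simple group. Say that $U\leq\Aut(S)$ is \emph{admissible} if $U$ has exponent dividing $p$ and
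\[
O_p(C_S(R))\ \mbox{ is small for every } R\leq U.
\]
Subgroups of admissible groups are admissible. The next lemma is the only link between blocks and Sections~\ref{linear} and~\ref{lie}.

\begin{lemma}
\label{local}
Let $D\cong p_+^{1+2}$ be a defect group of a block of $\cO G$. Let $Z$ be a central $p'$-subgroup and $P$ a normal $p$-subgroup of $G$, and suppose that $\oG=G/(Z\times P)$ is almost simple with socle $S$. Then the image $\oD$ of $D$ in $\oG$ is admissible.
\end{lemma}

\begin{proof}
Let $R\leq\oD$, with preimage $R_1$ in $D$. Then $P\leq R_1$ and the preimage of $R$ in $G$ is $Z\times R_1$. Hence $N_{\oG}(R)=N_G(R_1)/(Z\times P)$, and $O_p(N_{\oG}(R))$ is the image of $O_p(N_G(R_1))$. By (B1) the latter group lies in the defect groups of every block of $N_G(R_1)$, and so is conjugate to a subgroup of $D$. Finally, $O_p(C_S(R))\leq O_p(N_{\oG}(R))$ because $C_S(R)\lhd N_{\oG}(R)$.
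\end{proof}

Algebraic groups are written in bold type, and are taken over the algebraic closure $\bF$ of $\bF_r$ for a prime $r\neq p$. We refer to~\cite{mt} for Steinberg endomorphisms and the Lang--Steinberg theorem.

\begin{lemma}
\label{norm}
Let $F_0$ be a Steinberg endomorphism of a torus $\bT$, and put $F=F_0^p$. If $O_p(\bT^F)$ is small, then it is trivial.
\end{lemma}

\begin{proof}
Suppose that $A=O_p(\bT^F)$ is small and nontrivial. As $F_0$ acts on $A$ with order dividing $p$, it fixes an element $a\neq 1$ of $A$. By the Lang--Steinberg theorem $a=t^{-1}F(t)$ for some $t\in\bT$. The element $s=t^{-1}F_0(t)$ satisfies
\[
sF_0(s)\cdots F_0^{p-1}(s)=a,\qquad s^{-1}F(s)=a^{-1}F_0(a)=1.
\]
Replacing $s$ by its $p$-part, we may take $s\in A$. But $A$ is an $\bF_p$-space of dimension at most two on which $F_0-1$ is nilpotent, so
$1+F_0+\cdots+F_0^{p-1}=(F_0-1)^{p-1}$
is zero on $A$. This gives $a=1$, a contradiction.
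\end{proof}

\section{Linear and unitary groups}
\label{linear}

For a power $q$ of $r$ and $\epsilon=\pm1$, let $\sigma_{\epsilon q}$ be the endomorphism of $\GL_n(\bF)$ that raises matrix entries to the $q$th power, followed by the inverse transpose if $\epsilon=-1$. Its group of fixed points is $\GL_n^\epsilon(q)$. Up to conjugation by an inner automorphism, every Steinberg endomorphism of $\SL_n(\bF)$ or $\PGL_n(\bF)$ is induced by some $\sigma_{\epsilon q}$. Throughout this section $K$ is a quotient of $\SL_n^\epsilon(q)$ by a group of scalars. Both $\GL_n^\epsilon(q)$ and $\PGL_n^\epsilon(q)$ act on $K$ by conjugation.

Let $W$ be an abelian $p$-subgroup of $\GL_n^\epsilon(q)$, and let $\bF^n=V_1\oplus\cdots\oplus V_m$ be the decomposition into weight spaces for the distinct weights of $W$. Write $\bT_W\cong(\bF^\times)^m$ for the group of invertible maps that are scalar on each $V_i$. It contains $W$, and it is the centre of $C_{\GL_n(\bF)}(W)$.

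Suppose that $W$ is stable under $\sigma=\sigma_{\epsilon q_0}$, for some power $q_0$ of $r$. Then so is $\bT_W$. Choose $g$ such that $g^{-1}\bT_Wg$ is diagonal, and put $c=\sigma(g)g^{-1}$. Then $\sigma(t)=c\,t^{\epsilon q_0}c^{-1}$ for all $t\in\bT_W$. It follows that $c$ normalises $\bT_W$, and so permutes the $V_i$. Therefore
\begin{equation}
\label{perm}
\sigma(t)=\pi(t)^{\epsilon q_0}\qquad(t\in\bT_W)
\end{equation}
for some permutation $\pi$ of the $m$ coordinates of $\bT_W$. Since the weights are distinct, a permutation of the coordinates that fixes $W$ pointwise is trivial.

\begin{lemma}
\label{rank}
If $O_p(C_K(W))$ is small, then $\bT_W\cap\GL_n^\epsilon(q)$ has no subgroup $(C_p)^p$.
\end{lemma}

\begin{proof}
An element of $\SL_n^\epsilon(q)$ with image in $C_K(W)$ commutes with $W$ modulo scalars. It therefore permutes the $V_i$ and normalises $\bT_W$. So the image of $\bT_W\cap\SL_n^\epsilon(q)$ in $K$ is an abelian normal subgroup of $C_K(W)$. Taking the kernel of the determinant, and then factoring out scalars, each lower the rank of an elementary abelian group by at most one. A subgroup $(C_p)^p$ would thus give $(C_p)^{p-2}\leq O_p(C_K(W))$, and $p-2\geq 3$.
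\end{proof}

\begin{lemma}
\label{lifts}
Let $u,v\in\PGL_n^\epsilon(q)$ be commuting elements of order dividing $p$. If $O_p(C_K(y))$ is small for every $y\in\langle u,v\rangle$, then the lifts of $u$ and $v$ to $\GL_n(\bF)$ commute.
\end{lemma}

\begin{proof}
The commutator does not depend on the choice of lifts, so take them to be $p$-elements $\hat u,\hat v\in\GL_n^\epsilon(q)$. Suppose that $[\hat u,\hat v]\neq1$. This is a scalar of order $p$, so $\epsilon q\equiv1\pmod p$, and $P=\langle\hat u,\hat v\rangle$ is a noncyclic $p$-group whose centre consists of scalars. As $p$ is odd, $P$ has more than one subgroup of order $p$, and so contains a nonscalar element $w$ of order $p$. Now $w$ is conjugate in $P$ to $\omega w$ for a scalar $\omega$ of order $p$. Hence $W=\langle w\rangle$ has exactly $p$ weight spaces.

Apply (\ref{perm}) with $q_0=q$. Since $\sigma(w)=w=w^{\epsilon q}$, we have $\pi=1$. Thus $\sigma$ fixes every element of order $p$ in $\bT_W\cong(\bF^\times)^p$, contrary to Lemma~\ref{rank}.
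\end{proof}

\begin{lemma}
\label{power}
Suppose that $q=q_0^p$ and $p\mid q-\epsilon$. Let $W$ be an abelian $p$-subgroup of $\GL_n^\epsilon(q)$ that is stable under $\sigma=\sigma_{\epsilon q_0}$, with $O_p(C_K(W))$ small. Then $\sigma(w)=w^{\epsilon q_0}$ for all $w\in W$, and $\sigma$ acts trivially on every section of $W$ of exponent $p$.
\end{lemma}

\begin{proof}
We have $\sigma^p=\sigma_{\epsilon q}$ and $\epsilon q_0\equiv\epsilon q\equiv1\pmod p$. So $\sigma$ and $w\mapsto w^{\epsilon q_0}$ are commuting automorphisms of $W$ of $p$-power order. Consequently the permutation $\pi$ in (\ref{perm}) has $p$-power order. If $\pi\neq1$, then $\pi^p$ has at least $p$ orbits on the coordinates, and
\[
\{t\in\bT_W: t^p=1,\ \pi^p(t)=t\}
\]
is elementary abelian of rank at least $p$. By (\ref{perm}) this group is fixed pointwise by $\sigma^p$, contrary to Lemma~\ref{rank}. Hence $\pi=1$, and both assertions follow.
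\end{proof}

\section{Groups of Lie type}
\label{lie}

In this section $\bG$ is a simple algebraic group of adjoint type in characteristic $r\neq p$, and $F$ is a Steinberg endomorphism such that $S=O^{r'}(\bG^F)$ is simple. We identify $\bG^F$ with the group of inner-diagonal automorphisms of $S$. We need the following standard facts, each of which uses $p\geq5$.

\begin{enumerate}
\item[(L1)] In a simply connected semisimple group, centralisers of semisimple elements are connected~\cite[Theorem 14.16]{mt}, so any two commuting semisimple elements lie in a maximal torus. A simply connected simple group with a central element of order $p$ is $\SL_n(\bF)$ with $p\mid n$.
\item[(L2)] Let $\bC$ be connected reductive with no factor of type $E_8$, so that $p$ is good for $\bC$, and let $y\in\bC$ be a $p$-element. Then $\bH=C_\bC(y)^\circ$ is a Levi subgroup of $\bC$~\cite[Proposition 13.16]{ce}. Since Levi subgroups of adjoint groups have connected centre, $Z(\bH)=Z(\bC)Z(\bH)^\circ$.
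\item[(L3)] Both $\bG^F/S$ and the Schur multiplier of $S$ are $p'$-groups, unless $S=\PSL_n^\epsilon(q)$ with $p\mid\gcd(n,q-\epsilon)$. In that case the universal cover of $S$ is $\SL_n^\epsilon(q)$. See~\cite[Theorems 2.5.12 and 6.1.4]{gls}.
\item[(L4)] The group $\Aut(S)/\bG^F$ has a cyclic normal Sylow $p$-subgroup. If this is nontrivial, then its subgroup of order $p$ is generated by the image of a Steinberg endomorphism $F_1$ of $\bG$ with $F_1^p=F$.
\end{enumerate}

To read (L4) from~\cite[Theorem 2.5.1]{gls}, write $F=\tau\varphi^f$. Here $\varphi$ is the standard Frobenius map over $\bF_r$, or its square root for the Suzuki and Ree groups, and $\tau$ is a graph automorphism of order at most $3$ commuting with $\varphi$. The Sylow subgroup is nontrivial exactly when $p\mid f$, and then we may take $F_1=\tau^p\varphi^{f/p}$.

We first consider inner-diagonal automorphisms.

\begin{lemma}
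\label{toral}
Let $U=\langle u,v\rangle\leq\bG^F$ be admissible, with $[u,v]\in Z(U)$. Then $U$ lies in a maximal torus of $\bG$. In particular, $U$ is abelian.
\end{lemma}

\begin{proof}
Put $z=[u,v]$ and $\bC=C_\bG(z)^\circ$, an $F$-stable connected reductive group. It suffices to prove the lemma under the assumption $U\leq\bC$. Indeed, this assumption holds when $z=1$, and that case, applied to $\langle z,u\rangle$ and $\langle z,v\rangle$, shows that it holds in general.

Let $\rho:\bA_1\times\cdots\times\bA_t\to[\bC,\bC]$ be the simply connected covering, with the $\bA_i$ simple, and lift $F$ to it. Choose $\tilde u,\tilde v$ with $u\in\rho(\tilde u)Z(\bC)$ and $v\in\rho(\tilde v)Z(\bC)$. The elements $\tilde u^p$, $\tilde v^p$ and $[\tilde u,\tilde v]$ are central. So $\tilde u$ and $\tilde v$ are semisimple, and $[\tilde u,\tilde v]^p=1$. If $[\tilde u,\tilde v]=1$, then by (L1) both lie in a maximal torus $\tilde\bT$, and $U$ lies in the maximal torus $\rho(\tilde\bT)Z(\bC)$.

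Otherwise we may suppose that the components of $\tilde u$ and $\tilde v$ in $\bA_1$ do not commute. By (L1), $\bA_1=\SL_n(\bF)$ with $p\mid n$. Let $\bA$ be the product of the factors in the $F$-orbit of $\bA_1$, and let $d$ be their number. Projection to $\bA_1$ identifies $\bA^F$ with $\bA_1^{F^d}=\SL_n^\epsilon(q)$, for some $\epsilon$ and $q$. The group $K=\rho(\bA^F)$ is a quotient of $\SL_n^\epsilon(q)$ by scalars, and it lies in $S$ since it is generated by $r$-elements. It is normal in $\bC^F$, which acts on it through $(\bA_1/Z(\bA_1))^{F^d}=\PGL_n^\epsilon(q)$. For $y\in U$ we have
\[
C_K(y)\lhd C_{\bC\cap S}(y)\lhd C_S(\langle z,y\rangle),
\]
so $O_p(C_K(y))$ is small. Now Lemma~\ref{lifts}, applied to the images of $u$ and $v$ in $\PGL_n^\epsilon(q)$, says that the components of $\tilde u$ and $\tilde v$ in $\bA_1$ do commute. This contradiction completes the proof.
\end{proof}

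Next we consider field automorphisms. The choice of $u$ in the following proof allows $E_8$ with $p=5$ to be treated along with the other cases.

\begin{lemma}
\label{field}
Suppose that $p\nmid[\bG^F:S]$ and that $F=F_0^p$ for a Steinberg endomorphism $F_0$ of $\bG$. Then $S$ has no $F_0$-stable admissible subgroup $Q\cong C_p\times C_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{toral} such a group $Q$ lies in a maximal torus. As $Z(\bG)=1$, some root $\alpha$ of this torus is nontrivial on $Q$. Since $\alpha(Q)$ is cyclic, we can write $Q=\langle u,y\rangle$ with $\alpha(u)=1\neq\alpha(y)$. The $F$-stable reductive group $\bC=C_\bG(u)^\circ$ contains $Q$ and the root subgroup of $\alpha$, so $y\notin Z(\bC)$. Also $\bC\neq\bG$, and $E_8$ is not a proper subsystem of any irreducible root system. So (L2) applies to $\bH=C_\bC(y)^\circ=C_\bG(Q)^\circ$. With $\bT=Z(\bH)^\circ$, it gives
\[
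y\in Z(\bH)=Z(\bC)\bT.
\]

The torus $\bT$ depends only on $Q$, so it is $F_0$-stable and is normalised by $C_S(Q)$. Moreover $O_p(\bT^F)\leq S$. Hence $O_p(\bT^F)\leq O_p(C_S(Q))$ is small, and so it is trivial by Lemma~\ref{norm}.

Choose a $p$-element $t\in\bT\cap yZ(\bC)$, and let $P$ be the finite group of elements of $\bT$ of order dividing that of $t$. Since $P^F=1$, the endomorphism $s\mapsto s^{-1}F(s)$ is bijective on $P$. It is therefore bijective on the quotient $PZ(\bC)/Z(\bC)$. But it sends the nontrivial element $yZ(\bC)$ of this quotient to the identity, a contradiction.
\end{proof}

\begin{proposition}
\label{cross}
Let $L$ be a quasisimple normal subgroup of a finite group $G$, with $L/Z(L)=S$ as above. Let $D\cong p_+^{1+2}$ be a subgroup of $G$ such that $C_D(L)\leq Z(L)$ and $D\cap L\not\leq Z(L)$. Then the image $\oD$ of $D$ in $\Aut(S)$ is not admissible.
\end{proposition}

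\begin{proof}
Suppose that it is. An automorphism of $L$ is determined by its effect on $S$, so the kernel of $D\to\oD$ is $Y=C_D(L)$. If $Y\neq1$, then $|D\cap L|\geq p^2$ by hypothesis, and by (L3) $L$ is a quotient of $\SL_n^\epsilon(q)$ with $p\mid\gcd(n,q-\epsilon)$. Let $Q$ be the preimage in $D$ of $\oQ=\oD\cap\bG^F$. As $D$ has exponent $p$, (L4) gives $[D:Q]\leq p$.

Assume first that $Q=D$. By Lemma~\ref{toral}, $\oD$ lies in a torus. Hence $Y\neq1$, and the preimage of $\oD$ in $\GL_n^\epsilon(q)$ is abelian. The elements of $D$ act on $L$ as conjugation by elements of this preimage, so $D$ centralises $D\cap L$. This is impossible, as $|D\cap L|\geq p^2$.

Thus $Q\cong C_p\times C_p$. By (L4), some $x\in D\setminus Q$ acts on $S$ as $F_0=\ad(g)\circ F_1$, where $\ad(g)$ is conjugation by an element $g\in\bG^F$. As endomorphisms of $\bG$,
\[
F_0^p=\ad(g')\circ F,\qquad\mbox{where } g'=gF_1(g)\cdots F_1^{p-1}(g)\in\bG^F.
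\]
Since $x^p=1$, the element $g'$ centralises $S$, and so $g'=1$. Therefore $F_0$ is a Steinberg endomorphism with $F_0^p=F$. It stabilises $\oQ$, because $x$ normalises $Q$.

If $S$ is not one of the exceptions in (L3), then $Y=1$ and $\oQ\leq S$, contrary to Lemma~\ref{field}. So $S=\PSL_n^\epsilon(q)$ with $p\mid\gcd(n,q-\epsilon)$. Identify $\bG$ with $\PGL_n(\bF)$ in such a way that $F_0$ is induced by $\sigma=\sigma_{\epsilon q_0}$, where $q=q_0^p$. By Lemma~\ref{toral} the preimage of $\oQ$ in $\GL_n^\epsilon(q)$ is abelian. Its Sylow $p$-subgroup $W$ is $\sigma$-stable.

If $Y=1$, then $Q\cong\oQ$ is a quotient of $W$. If $Y\neq1$, then $Q=D\cap L$ lies in the image of $W\cap\SL_n^\epsilon(q)$ in $L$. Either way $Q$ is a section of $W$, with $x$ acting as $\sigma$. Lemma~\ref{power}, with $K=S$, now shows that $x$ centralises $Q$. Then $D$ is abelian, a contradiction.
\end{proof}

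\begin{remark}
{\rm Let $p=5$ and $S=E_8(q)$, and let $Q\cong C_5\times C_5$ be a defect group whose connected centraliser is a maximal torus of type $\Phi_5^2$ or $\Phi_{10}^2$. Corollary~5.5 of the arXiv version of~\cite{ae} states that a field automorphism of order $5$ may be taken to centralise $Q$. Lemma~\ref{field} shows instead that it cannot even normalise $Q$. This can be confirmed directly: it would stabilise the torus, and the Weyl group would then contain an element whose fifth power has order $5$ or $10$, whereas it has no element of order $25$. The statement of Theorem~\ref{main} is not affected.}
\end{remark}

\section{Alternating and sporadic groups}
\label{sporadic}

We count the Tits group among the sporadic groups. The following result is contained in~\cite{ae11}, but it also follows quickly from Lemma~\ref{local}.

\begin{proposition}
\label{altspor}
Let $L$ be quasisimple, with $S=L/Z(L)$ alternating or sporadic. If $\cO L$ has a block with defect group $D\cong p_+^{1+2}$, then $S$ is sporadic and $|S|_p=p^3$.
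\end{proposition}

\begin{proof}
Here $Z(L)$ is a $p'$-group, so $D\cong\oD\leq S$, and $\oD$ is admissible by Lemma~\ref{local}. Let $z$ generate $Z(\oD)$.

Suppose that $S=A_n$. The group $\oD$ acts faithfully on any of its orbits on which $z$ is nontrivial. Such an orbit has length at least $p^2$, and $z$ fixes none of its points. So $z$ has at least $p$ cycles of length $p$. These cycles generate an elementary abelian normal subgroup of $C_S(z)$ that is not small, a contradiction.

Suppose that $S$ is sporadic with $|S|_p>p^3$. The table lists all such pairs $(S,p)$, together with the centralisers of elements of order $p$; see~\cite{atlas} and~\cite[Tables 5.3]{gls}. The Baby Monster is denoted by $\mathbb{B}$.
\begin{center}
{\small
\begin{tabular}{|l|l|l|l|}
\hline
$S$ & $p$ & Of the form $\langle z\rangle\times X$ & Remaining centralisers\\
\hline
$Co_1$ & 5 & $5\times J_2$, \ $5\times(A_5\times A_5).2$ & $5^{1+2}{:}\SL_2(5)$\\
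$HN$ & 5 & $5\times\PSU_3(5)$ & $5^{1+4}.2^{1+4}.5$, \ $5^3.\SL_2(5)$,\\
 & & & $(5\times5^{1+2}).2^2$\\
$Ly$ & 5 & & $5^{1+4}.\SL_2(9)$, \ $(5\times5^{1+2}).S_3$\\
$\mathbb{B}$ & 5 & $5\times HS.2$ & $5^{1+4}.2^{1+4}.A_5$\\
$M$ & 5 & $5\times HN$ & $5^{1+6}.2.J_2$\\
$M$ & 7 & $7\times He$ & $7^{1+4}.2.A_7$\\
\hline
\end{tabular}}
\end{center}
The third column is excluded because $z\in\oD'\leq C_S(z)'$. In the fourth column, the only group with small $O_p$ is $5^{1+2}{:}\SL_2(5)$, in which $\SL_2(5)$ acts faithfully on $5^{1+2}$. In that case $C_L(z)$ is a central $5'$-extension of this group, so all its blocks have defect four by (B1). But (B1) also provides a block of $C_L(z)$ of defect at most three, a contradiction.
\end{proof}

\section{Reductions}
\label{reductions}

Let $B$ be a block of $\cO G$ with defect group $D$, and write $Z=O_{p'}(Z(G))$. Say that $(G,B)$ is \emph{minimal} if the index $[G:O_{p'}(Z(G))]$ is as small as possible among the groups having a block basic Morita equivalent to $B$.

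\begin{lemma}
\label{minimal}
Let $(G,B)$ be minimal, and let $b$ be a block of $N\lhd G$ covered by $B$. Then $b$ is $G$-stable. If $Z\leq N$ and $b$ is nilpotent, then $N=Z\times(D\cap N)$.
\end{lemma}

\begin{proof}
The stabiliser of $b$ contains $Z$, so it is $G$ by (B3) and minimality. If $b$ is nilpotent, then (B4) and minimality give $[G:Z]\leq[G:N]\,|D\cap N|$, that is, $|N|\leq|Z|\,|D\cap N|$.
\end{proof}

\begin{proposition}
\label{structure}
Let $(G,B)$ be minimal, with $D\cong p_+^{1+2}$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $D\lhd G$;
\item $G/Z\cong(C_p\times C_p)\rtimes H$, with $\SL_2(p)\leq H\leq\GL_2(p)$;
\item $G/Z$ is almost simple, its socle $S$ is $\PSL_3(p)$, $\PSU_3(p)$ or sporadic, and $|G|_p=|S|_p=p^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $P=O_p(G)\leq D$. Lemma~\ref{minimal} gives $O_{p'}(G)=Z$, so the Fitting subgroup of $G$ is $Z\times P$. Recall that the generalised Fitting subgroup $F^*(G)=E(G)ZP$ contains its own centraliser, where $E(G)$ is the product of the components of $G$.

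Suppose first that $E(G)=1$. Then $C_G(P)\leq ZP$, and so $|P|\geq p^2$. If $P=D$ we have (i). Otherwise $P\cong C_p\times C_p$, and $H=G/ZP$ is a subgroup of $\GL_2(p)$ of order divisible by $p$ with $O_p(H)=1$. So $H$ contains two Sylow $p$-subgroups of $\GL_2(p)$, and these generate $\SL_2(p)$. Take an involution of $G/Z$ mapping to $-1\in H$. By the Frattini argument its centraliser is a complement to $PZ/Z$, and we have (ii).

Suppose from now on that $E(G)\neq1$. The block of $E(G)$ covered by $B$ is $G$-stable. For each component $L$ it covers a unique block $b_L$ of $L$, and $G$ permutes the pairs $(L,b_L)$. By (B2), $D\cap L$ is a defect group of $b_L$. If this were central in $L$, then $B$ would cover a block with central defect group of the product of $Z$ and the conjugates of $L$, contrary to Lemma~\ref{minimal}. Hence
\begin{equation}
\label{noncentral}
D\cap L\not\leq Z(L)\quad\mbox{for every component } L.
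\end{equation}
The image of $D\cap E(G)$ in $E(G)/Z(E(G))$ is small and meets each simple factor nontrivially. So there are at most two components, and $D$ normalises each of them.

Fix a component $L$. We claim that $Y=C_D(L)$ lies in $Z(L)$. Both $Y$ and $D\cap L$ are normal in $D$, so if $Y\neq1$, then $Z(D)\leq Y\cap L\leq Z(L)$. In that case $|D\cap L|\geq p^2$ by (\ref{noncentral}), whence $Y\leq C_D(D\cap L)\leq L$. This proves the claim.

A second component $L_2$ would satisfy $D\cap L_2\leq Y\cap L_2\leq L\cap L_2\leq Z(L_2)$, contrary to (\ref{noncentral}). So $E(G)=L$. Also $P\leq Y\leq Z(L)$. Therefore $F^*(G)=LZ$ and $C_G(L)=Z\times P$, and $G/(Z\times P)$ is almost simple with socle $S=L/Z(L)$.

By Lemma~\ref{local} and Proposition~\ref{cross}, $S$ is not of Lie type in characteristic other than $p$. By the classification of finite simple groups, $S$ is then alternating, sporadic or of Lie type in characteristic $p$. In all these cases the Schur multiplier of $S$ is a $p'$-group, so $P=1$.

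If $S$ is alternating or sporadic, then $\Out(S)$ is a $2$-group. So $D\leq L$, and Proposition~\ref{altspor} gives (iii).

If $S$ is of Lie type in characteristic $p$, then every nontrivial defect group of a block of $L$ is a Sylow $p$-subgroup~\cite{hum}. Hence $|S|_p=|D\cap L|\leq p^3$, and $S$ is $\PSL_3(p)$, $\PSU_3(p)$ or $\PSL_2(p^a)$ with $a\leq3$. For these groups $\Out(S)$ is a $\{2,3\}$-group, so $D\leq L$. As $\PSL_2(p^a)$ has abelian Sylow $p$-subgroups, we again have (iii).
\end{proof}

\noindent{\sc Proof of Theorem}~\ref{main}:
We may replace $(G,B)$ by a minimal pair and apply Proposition~\ref{structure}. In case (i), (B5) gives (a), since $\Out(D)\cong\GL_2(p)$.

In cases (ii) and (iii), Lemma~\ref{cover} shows that $B$ is basic Morita equivalent to a block of any chosen $p'$-cover $\hat G$ of $G/Z$. This block has maximal defect, because $|\hat G|_p=p^3$. It remains to identify $\hat G$.

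In case (ii), $\SL_2(p)$ is perfect with trivial multiplier and $H/\SL_2(p)$ is cyclic. So $H^2(G/Z,k^\times)\cong H^2(H,k^\times)=1$, and $\hat G=G/Z$ is as in (b).

In case (iii), the kernel of $\hat G\to G/Z$ is $Z(\hat G)$ and lies in $\hat G'$. This gives (c) or (d) when $S$ is $\PSL_3(p)$ or $\PSU_3(p)$. By~\cite{atlas}, the sporadic groups with $|S|_p=p^3$ are
\[
\begin{array}{ll}
HS,\ McL,\ Ru,\ Co_3,\ Co_2,\ Th\quad(p=5), & \quad J_4\quad(p=11),\\
He,\ O'N,\ Fi_{24}'\quad(p=7), & \quad M\quad(p=13).
\end{array}
\]
The multiplier has order $2$ for $HS$ and $Ru$, has order $3$ for $McL$, $O'N$ and $Fi_{24}'$, and is trivial for the others. This settles the case $G/Z=S$. Otherwise $G/Z=S.2$, where $S$ is $HS$, $McL$, $He$, $O'N$ or $Fi_{24}'$. Then $H^2(S.2,k^\times)$ embeds in the group of fixed points of the outer automorphism on $H^2(S,k^\times)$, and that automorphism inverts each of the multipliers of order $3$. So we may take $\hat G=2.HS.2$ (either isoclinic form) when $S=HS$, and $\hat G=S.2$ in the other four cases. All of these groups occur in (e)--(h).

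The equivalences used are all basic, so the fusion system and the K\"ulshammer--Puig class are preserved.
\hfill $\Box$

\end{document}
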